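\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newcommand{\ww}{\mathtt{w}}
\newcommand{\eps}{\epsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Optimal rates for Ricci flow on cusped hyperbolic manifolds]{On the optimal convergence rate of Ricci flow on hyperbolic manifolds of finite volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a cusped hyperbolic manifold of finite volume and dimension at least three, we determine the optimal rate at which the normalized Ricci-DeTurck flow of a $C^0$-small perturbation returns to the hyperbolic metric, for every weight $e^{-\lambda r}$, $\lambda\geq0$, in the cusps. In dimension three and for $0<\lambda<1$, the rate is exactly $t^{-1/2}e^{-\lambda(2-\lambda)t}$. All the rates come from one pointwise Gaussian estimate, which holds on a neighborhood that does not depend on the weight.
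\end{abstract}

\maketitle

\section{Introduction}

After a suitable normalization, Hamilton's Ricci flow \cite{Hamilton} has every hyperbolic metric as a fixed point. One then wants to know whether nearby metrics flow back to it, and how fast. On closed manifolds such questions are governed by the spectrum of the linearized operator; see Ye \cite{Ye}, Guenther, Isenberg, and Knopf \cite{GIK}, and Knopf and Young \cite{KY}. In the noncompact setting, Schn\"urer, Schulze, and Simon \cite{SSS} treated hyperbolic space, and Ji, Mazzeo, and \v{S}e\v{s}um \cite{JMS} treated surfaces with cusps.

In dimension at least three, a cusp can be deformed through hyperbolic metrics by changing the flat structure of its cross-section, so uniform convergence cannot be expected. Bamler \cite{Bamler} proved that small $C^0$ perturbations of a finite-volume hyperbolic metric nevertheless flow back to it on compact sets. Bessi\`eres, Besson, and Maillot \cite{BBM} studied the flow with surgery of cusp-like metrics on 3-manifolds.

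The closest work to ours is that of Jiang and Vargas Pallete \cite{JV}, who made Bamler's theorem quantitative in dimension three and applied the result to minimal surface entropy \cite{JV2}. Let $h_0$ be the hyperbolic metric and $r$ the depth into the cusps. They use a little H\"older space $\mathcal X_1$ of order between two and three, with weight $\ww_\lambda=e^{-\lambda r}$ if $0<\lambda<1$ and $\ww_1=(1+r)e^{-r}$. For each $\lambda\in(0,1]$ and each $0<\omega<\lambda(2-\lambda)$, they find a $C^0$ neighborhood of $h_0$ on which
\begin{equation}\label{eq_JV}
\|g(t)-h_0\|_{\mathcal X_1}\leq c\,(t-1)^{\alpha-1}e^{-\omega t}\|g(0)-h_0\|_{C^0},\qquad t>1,
\end{equation}
where $\alpha\in(0,1)$ is an interpolation parameter.

In this paper we reach the endpoint $\omega=\lambda(2-\lambda)$, find the exact power of $t$ that accompanies it, and do so on a single neighborhood of $h_0$. We then solve the same problem for all exponential weights in all dimensions.

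\subsection{Main results}
Throughout, $(M,h_0)$ is a connected, complete, noncompact hyperbolic manifold of finite volume and dimension $n\geq3$, and $m=n-1$. Its cusps form a set $\cC=\bigcup_jN_j\times[0,\infty)$ on which $h_0=dr^2+e^{-2r}g_{N_j}$, with $N_j$ closed and flat. We put $r=0$ on $M\setminus\cC$. Norms and covariant derivatives refer to $h_0$, and $|l|_k=\sum_{i\leq k}|\nabla^il|$. The space $C_b^\infty$ consists of the symmetric 2-tensors with every $|l|_k$ bounded. About the norm of $\mathcal X_1$ we only need that
\[
\sup\ww_\lambda|l|\leq\|l\|_{\mathcal X_1}\leq C\sup\ww_\lambda|l|_3 .
\]
A symmetric 2-tensor is \emph{Codazzi} if $\nabla l$ is totally symmetric. Let $\Phi(a)=(2\pi)^{-1/2}\int_{-\infty}^ae^{-b^2/2}db$ and
\[
\Gamma(r,t)=\Phi\Big(\frac{r-mt}{\sqrt{2t}}\Big).
\]

\begin{Th}\label{thm_main}
Let $n=3$. There are constants $\eps_0,C_k>0$ with the following property. If $g$ is a smooth metric with $\eps=\|g-h_0\|_{C^0}<\eps_0$, then the normalized Ricci-DeTurck flow \eqref{DRF} starting at $g$ exists for all time, and there is a trace-free Codazzi tensor $\kappa$ with $|\kappa|_k\leq C_k\eps$ such that
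\begin{equation}\label{eq_main}
|g(t)-h_0-e^{-t}\kappa|_k\leq C_k\,\eps\,\Gamma(r,t)\qquad\text{on }M,\ \text{for all }t\geq1,\ k\geq0.
\end{equation}
In particular, for all $t\geq1$,
\begin{equation}\label{eq_X1}
\|g(t)-h_0\|_{\mathcal X_1}\leq c_\lambda\,\eps\cdot\begin{cases}t^{-1/2}e^{-\lambda(2-\lambda)t},&0<\lambda<1,\\ e^{-t},&\lambda=1.\end{cases}
\end{equation}
Moreover, there is a trace-free Codazzi tensor $\kappa_1=O(e^r)$ such that, smoothly on compact sets,
\begin{equation}\label{eq_expansion}
g(t)=h_0+e^{-t}\kappa+t^{-1/2}e^{-t}\kappa_1+O(\eps\,t^{-3/2}e^{-t}).
\end{equation}
\end{Th}

These bounds cannot be improved, even at the level of the pointwise estimate.

\begin{Th}\label{thm_sharp}
Let $n=3$ and let $M$ be orientable.
\begin{enumerate}
\item There are $f_1,f_2\in C_b^\infty$ and $c,t_0>0$ such that, for all small $\eps>0$, the flows $g_i(t)$ starting at $h_0+\eps f_i$ satisfy
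\[
\max_{i=1,2}\ \max_{r(x)=r}|g_i(t)-h_0-e^{-t}\kappa|(x)\geq c\,\eps\,\Gamma(r,t)
\]
for all $r\geq0$, all $t\geq t_0$, and every trace-free Codazzi tensor $\kappa\in L^2$.
\item For each $\lambda\in(0,1]$ there is $f\in C_b^\infty$ such that, for all small $\eps>0$ and all large $t$, the flow starting at $h_0+\eps f$ satisfies the reverse of \eqref{eq_X1}, with another positive constant.
\end{enumerate}
\end{Th}

\subsection{All dimensions and all weights}
The linearized flow is $\partial_tl+Ll=0$, where
\[
Ll=\nabla^*\nabla l-2l+2(\tr l)h_0 .
\]
Let $\mu$ be the bottom of the $L^2$ spectrum of $L$. We will see that $m-1\leq\mu\leq m^2/4$, so $\mu=\sigma(m-\sigma)$ for a unique $\sigma\in[1,m/2]$. We will also see that $\mu$ is an eigenvalue if $\mu<m^2/4$. When $n=3$ we have $\mu=\sigma=1$.

\begin{Def}
A \emph{resonance} is a solution of $Ll=\frac{m^2}4l$ with $|l|\leq Ce^{mr/2}$ and $l\notin L^2$. We say that $M$ has \emph{type I} if $\mu$ is an $L^2$ eigenvalue. Otherwise, $M$ has \emph{type II} if it has a resonance, and \emph{type III} if it has none.
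\end{Def}

Put $e_a=e^{ar-a(m-a)t}$ and $\Gamma_a=e_a\,\Phi\big(((m-2a)t-r)/\sqrt{2t}\big)$. The \emph{profile} of $M$ is
\begin{equation}\label{eq_profile}
\Psi(r,t)=\begin{cases}(\Gamma+\Gamma_\sigma)(r,t)&\text{in type I},\\ \Gamma(r,t)&\text{in type II},\\ (\Gamma-\Gamma_m)(r+1,t)&\text{in type III}.\end{cases}
\end{equation}
Define $\Theta_0(t)=1$ and
\[
\Theta_\lambda(t)=\begin{cases}
t^{-1/2}e^{-\lambda(m-\lambda)t},&0<\lambda<\sigma,\\
e^{-\mu t},&\lambda\geq\sigma,\ \text{type I},\\
t^{-1/2}e^{-\mu t},&\lambda\geq\sigma,\ \text{type II},\\
t^{-1}e^{-\mu t},&\lambda=\sigma,\ \text{type III},\\
t^{-3/2}e^{-\mu t},&\lambda>\sigma,\ \text{type III}.
\end{cases}
\]

\begin{Th}\label{thm_general}
Let $n\geq3$. There is $\eps_0>0$ such that, if $\eps=\|g-h_0\|_{C^0}<\eps_0$, then the flow \eqref{DRF} starting at $g$ exists for all time, and for all $t\geq1$, $k\geq0$ and $\lambda\geq0$,
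\[
|g(t)-h_0|_k\leq C_k\,\eps\,\Psi(r,t),\qquad \sup_Me^{-\lambda r}|g(t)-h_0|_k\leq C_{k,\lambda}\,\eps\,\Theta_\lambda(t).
\]
Conversely, for each $\lambda\geq0$ there are $f\in C_b^\infty$ and $c,t_0>0$ such that, for all small $\eps>0$, the flow starting at $h_0+\eps f$ satisfies
\[
\sup_Me^{-\lambda r}|g(t)-h_0|\geq c\,\eps\,\Theta_\lambda(t),\qquad t\geq t_0 .
\]
\end{Th}

An orientable 3-manifold always has a resonance (Proposition~\ref{prop_3d}). It has type I if it carries a nonzero trace-free Codazzi tensor in $L^2$, and type II otherwise. For $n\geq4$ we do not determine the type of a given manifold, but the rate for $0<\lambda<1$ does not depend on it. Our constants depend on $(M,h_0)$, and we do not consider large perturbations.

\subsection{Organization}
Section~\ref{sec_background} recalls the flow and its local theory. Section~\ref{sec_tools} sets up the analysis in the cusps and outlines the argument. Section~\ref{sec_profiles} lists the properties of $\Psi$, which are verified in Appendix~\ref{appendix}. Section~\ref{sec_linear} proves upper and lower bounds for the linearized flow, and Section~\ref{sec_cusp} studies the nonlinear flow in the cusps. The theorems are proved in Section~\ref{sec_proof}.

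\section{Background of Ricci flow}\label{sec_background}

\subsection{The normalized Ricci-DeTurck flow}
As in \cite{JV}, we use the standard DeTurck gauge with background $h_0$:
\begin{equation}\label{DRF}
\partial_tg=-2Ric(g)-2mg+\mathcal L_Wg,\qquad W=\tr_g(\nabla^g-\nabla).
\end{equation}
On functions, $\Delta_g+W=g^{ab}\nabla_a\nabla_b$. By \cite[Lemma 2.1]{SSS}, the tensor $u=g(t)-h_0$ satisfies
\begin{equation}\label{eq_u}
\partial_tu=g^{ab}\nabla_a\nabla_bu+2u-2(g^{ab}u_{ab})g+g^{-1}*g^{-1}*\nabla u*\nabla u .
\end{equation}
We write this as $\partial_tu+Lu=Q(u)$. For small $u$ with bounded derivatives,
\begin{equation}\label{eq_Q}
|Q(u)|\leq C(|u||u|_2+|\nabla u|^2),\qquad |Q(u)-Q(v)|_k\leq C_k(|u|_{k+2}+|v|_{k+2})|u-v|_{k+2},
\end{equation}
where $v$ is another such tensor.

Let $(dl)_{abc}=\nabla_al_{bc}-\nabla_bl_{ac}$. Koiso's Weitzenb\"ock formula (\cite{Koiso}, \cite[Section 2.3]{Bamler}) reads
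\begin{equation}\label{eq_weitz}
(Ll)_{bc}=-\nabla^a(dl)_{abc}-\nabla_b(\dv l)_c+(\tr l)(h_0)_{bc}+(m-1)l_{bc}.
\end{equation}
Integrating against $l$ gives $\mu\geq m-1\geq1$.

\subsection{Short-time existence and interior estimates}
We use the following result of Shi \cite{Shi} and Simon \cite{Simon}; see \cite[Section 2 and Lemma A.1]{SSS} for hyperbolic backgrounds.

\begin{Th}\label{thm_short}
There are $\eta_1,C_0>0$, depending only on $n$, such that the following holds.
\begin{enumerate}
\item If $C_0\|g-h_0\|_{C^0}\leq\eta_1$, then \eqref{DRF} has a solution on $[0,2]$ starting at $g$, with $\|u(t)\|_{C^0}\leq C_0\|g-h_0\|_{C^0}$. If $g-h_0\in C_b^\infty$, the derivatives of $u$ are bounded on $[0,2]$ in terms of those of $g$.
\item A solution with $\|u\|_{C^0}\leq\eta_1$ on $[0,T]$ satisfies $\|u(t)\|_{C^k}\leq C_k\min\{t,1\}^{-k/2}$.
\end{enumerate}
\end{Th}

The flow starting at $g$ means the solution obtained by applying this theorem repeatedly. While (2) applies, \eqref{eq_u} is a homogeneous linear parabolic system for $u$ whose coefficients have bounded derivatives. Let $\tilde B(x)\subset\mathbb H^n$ be the unit ball about a lift of $x$. If $w$ solves such a system, or the system $\partial_tw+Lw=0$, with an added source $F$, then for $t\geq1$
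\begin{equation}\label{eq_interior}
|w|_k(x,t)\leq C_k\sup_{t-1/2\leq\tau\leq t}\Big(\|w(\tau)\|_{L^2(\tilde B(x))}+\|F(\tau)\|_{C^k(\tilde B(x))}\Big).
\end{equation}
The projection of $\tilde B(x)$ to $M$ has multiplicity at most $Ce^{mr(x)}$, so
\begin{equation}\label{eq_lift}
\|w\|_{L^2(\tilde B(x))}\leq Ce^{mr(x)/2}\|w\|_{L^2(B(x,1))}.
\end{equation}

We call a solution \emph{regular of size $\eps$} if $\|u(t)\|_{C^k}\leq a_k\eps$ for $0\leq t\leq1$ and all $k$. Constants below may depend on the $a_k$, and smallness conditions involve only finitely many of them. There are two examples. If $\|g-h_0\|_{C^0}=\eps$, then $g(t+1)$ is regular of size $\eps$, with universal $a_k$, by \eqref{eq_interior}. If $f\in C_b^\infty$, then the flow starting at $h_0+\eps f$ is regular of size $\eps$, with $a_k$ depending on $f$, by Schauder estimates up to $t=0$.

\section{Tools and outline of the proof}\label{sec_tools}

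\subsection{Averaging in the cusps}
We follow \cite{Bamler} and \cite{HJ}. Each $N_j$ is finitely covered by a flat torus with Euclidean coordinates $x^i$. For a tensor $l$ on $\cC$, let $\hat l$ be the average of its lift over the translations of this torus. It descends to $\cC$, and averaging commutes with $\nabla$ and $L$. We take components in the orthonormal coframe $dr,e^{-r}dx^i$. Each derivative $\partial/\partial x^i$ of a component gains a factor $e^{-r}$. Therefore the Poincar\'e inequality on the torus, applied $N$ times, gives
\begin{equation}\label{eq_osc}
|l-\hat l|_k(x)\leq C_{k,N}\,e^{-Nr(x)}\max_{r(x')=r(x)}|l|_{k+N}(x').
\end{equation}
In the same way, if $\hat l=0$, then $\int|l|^2\leq Ce^{-2r}\int|l|_1^2$ on each cross-section. We shrink the cusps so that
\begin{equation}\label{eq_deep}
\langle Ll,l\rangle_{L^2}\geq(m^2/4+1)\|l\|_{L^2}^2\qquad\text{if $l$ is supported in $\cC$ and $\hat l=0$}.
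\end{equation}
This changes $r$ by a bounded amount, which does not affect the theorems.

Write $\hat l=l^0+l^+$, where $l^0$ is the trace-free part of the restriction of $\hat l$ to the cross-sections. Thus $l^0$ is a function of $r$ with values in $V=\bigoplus_jV_j$, where $V_j$ consists of the trace-free symmetric $m\times m$ matrices invariant under the holonomy of $N_j$. We give $V$ the inner product $\sum_j\vol(N_j)\tr(B_jB_j')$. The holonomy representation of a closed flat manifold of dimension at least two is reducible \cite{HS}, so $V\neq0$.

Let
\[
\cD=\partial_t-\partial_r^2+m\partial_r .
\]
By \cite[Section 2.3]{Bamler}, $\partial_t+L$ acts as $\cD$ on $l^0$. On the components of $l^+$ it acts as $\cD+K$, with $K=n$ for the mixed components and $K=2m$ for the $dr^2$ component and the tangential trace. In all cases $K\geq3$.

\subsection{A comparison principle}
Let $\mathcal P=\partial_t-a\partial_r^2+b\partial_r$ have bounded coefficients and $a\geq\frac12$ on $[r_0,\infty)\times[t_0,T]$. The maximum principle holds for subsolutions of $\mathcal P$ that are bounded above. We also use the following consequence.

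\begin{Lemma}\label{lem_comp}
Let $\psi>0$ satisfy $\mathcal P\psi\geq-\beta(t)\psi$, where $\beta\geq0$. Suppose that $\phi$ is bounded, that $\mathcal P\phi\leq c\beta\psi$ with $c>0$, and that $\phi\leq c\psi$ on the parabolic boundary. Then $\phi\leq c\exp\big(2\int_{t_0}^t\beta\big)\psi$.
\end{Lemma}

\begin{proof}
Applying $\mathcal P$ to the right-hand side gives at least $c\beta\psi$.
\end{proof}

\subsection{Outline of the proof}
The component $u^0$ has no damping. It is only carried into the cusp at speed $m$. If $Q(u)$ is estimated by $C\eps|u|_2$, the speed and the exponent are known only up to errors depending on $\eps$, and the endpoint is lost.

We avoid this loss by using the geometry of the averaged metric. Its cross-sectional metric obeys a harmonic map heat flow, as in the work of Lott \cite{Lott} and Lott and \v{S}e\v{s}um \cite{LS} on Ricci flow with torus symmetry. Up to exponentially small errors, two things follow. The logarithms of the normalized lengths of vectors are subsolutions of a scalar heat equation. And if depth is measured by the volume of the cross-section instead of by $r$, the drift in this equation is exactly $m$.

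This gives long-time existence and a first decay estimate (Proposition~\ref{prop_rough}). We do not use the stability theorem of \cite{Bamler}, which is proved for a modified gauge. The \emph{square} of the first estimate is smaller than $\Psi$. We can then show that the flow differs from its linearization by $O(\eps^2\Psi)$ for all time (Proposition~\ref{prop_linearization}), and both the upper and the lower bounds reduce to linear ones.

\section{Decay profiles}\label{sec_profiles}

We write $\asymp$ for equality up to positive constant factors, and we set
\[
\xi=\frac{\max\{mt-r,0\}}{\sqrt t},\qquad D=\Gamma-\Gamma_m .
\]
The function $D$ solves $\cD D=0$ on $r>0$ with initial value $1$ and boundary value $0$.

\begin{Lemma}\label{lem_profile}
Let $\Psi$ be one of the three functions in \eqref{eq_profile}, with $\sigma=m/2$ for the last two, and let $\gamma=0,\frac12,\frac32$ respectively. Then $\cD\Psi=0$, $0<\Psi\leq1$, and $\Psi\asymp1$ for $t\leq2$. For $r\geq0$ and $t\geq1$ the following hold.
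\begin{enumerate}
\item $\Psi(0,t)\asymp t^{-\gamma}e^{-\mu t}$ and $\Psi(0,t)\leq C\Psi(r,t)$. Bounded changes of $r$ and $t$ change $\Psi$ by a bounded factor.
\item $D\asymp\min\{1,r/t\}\Gamma$. For each $\theta>m-2\sigma$, we have $\Psi\asymp\Gamma$ on $r\geq\theta t$.
\item $\inf_{0\leq\lambda\leq\sigma/2}e_\lambda^2\leq Ce^{-c\xi^2}\Psi$.
\item $\sup_re^{-\lambda r}\Psi\asymp\Theta_\lambda(t)$ for each $\lambda\geq0$. If $m=2$, then $\sup_r\ww_1\Gamma\asymp e^{-t}$.
\item If $\cD\psi=0$ and $|\psi|\leq\Psi$ on $r,t>0$, then for $r\geq\frac12$,
\[
|\partial_r\psi|\leq C\Psi,\qquad|\partial_r^2\psi|\leq C(1+\xi)^2t^{-1}\Psi .
\]
\end{enumerate}
\end{Lemma}

The proof is elementary and is given in Appendix~\ref{appendix}.

\section{The linearized operator}\label{sec_linear}

Let $L_0=L-m^2/4$. Fix $0<\delta\leq1/(8m)$ and put $L^2_\pm=\{l:e^{\pm\delta r}l\in L^2\}$. Bounded tensors lie in $L^2_+$. Let $\chi(r)$ be a smooth nondecreasing function equal to $0$ for $r\leq1$ and to $1$ for $r\geq2$.

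\subsection{The bottom of the spectrum}
The Dirichlet realization of $L_0$ on $\cC$ splits according to $l=l^0+l^++(l-\hat l)$. Since
\[
L_0(e^{mr/2}\psi)=-e^{mr/2}\psi''\qquad\text{for $V$-valued }\psi(r),
\]
the first summand is unitarily equivalent to $-\partial_r^2$ on $L^2((0,\infty);V)$. The other two are at least $1$, because $K\geq3$ and by \eqref{eq_deep}. The essential spectrum depends only on the ends \cite{DL}, so that of $L$ is $[m^2/4,\infty)$. Hence $\mu\leq m^2/4$, and $\mu$ is an eigenvalue if the inequality is strict.

The next result uses the standard parametrix for cusps (see \cite{Muller}) and the threshold method of Jensen and Kato \cite{JK}.

\begin{Prop}\label{prop_res}
Suppose $\mu=m^2/4$. The resolvent $R(z)=(L_0+z^2)^{-1}$, $\operatorname{Re}z>0$, continues meromorphically to $|z|<\delta$ as a map $L^2_+\to L^2_-$, and
\[
R(z)=z^{-2}\Pi_0+z^{-1}\Pi_1+R_0+O(z),
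\]
where $\Pi_0$ is the orthogonal projection onto $\ker L_0\subset L^2$. In the same operator norm,
\begin{equation}\label{eq_heat}
e^{-tL_0}=\Pi_0+(\pi t)^{-1/2}\Pi_1+O(t^{-3/2}),\qquad t\geq1 .
\end{equation}
\end{Prop}

\begin{proof}
On the first summand, the Dirichlet resolvent $R_\cC(z)$ has kernel $(e^{-z|r-r'|}-e^{-z(r+r')})/2z$. Hence $R_\cC(z):L^2_+\to L^2_-$ is holomorphic on $\{\operatorname{Re}z>0\}\cup\{|z|<\delta\}$. Choose cutoff functions $\chi_1,\chi_2$ supported in the interior of $\cC$ and equal to $1$ near infinity, with $\chi_1\chi_2=\chi_2$. Choose $\chi_3\in C_c^\infty(M)$ with $\chi_3(1-\chi_2)=1-\chi_2$. For a large real $z_0$ set
\[
P(z)=\chi_1R_\cC(z)\chi_2+\chi_3R(z_0)(1-\chi_2).
\]
Then $(L_0+z^2)P(z)=I+\mathcal K(z)$, where
\[
\mathcal K(z)=[L,\chi_1]R_\cC(z)\chi_2+\big([L,\chi_3]+(z^2-z_0^2)\chi_3\big)R(z_0)(1-\chi_2).
\]
This is a holomorphic family of compact operators on $L^2_+$, and $\|\mathcal K(z_0)\|\leq C/z_0<1$. By the analytic Fredholm theorem, $R(z)=P(z)(I+\mathcal K(z))^{-1}$ is meromorphic. Since $L_0\geq0$, we have $z^2R(z)\to\Pi_0$ strongly as $z\downarrow0$, which gives the Laurent expansion.

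By Stone's formula, the spectral measure of $L_0$ at $a^2$, for small $a>0$, is
\[
\frac a{\pi i}\big(R(-ia)-R(ia)\big)\,da=\Big(\frac2\pi\Pi_1+O(a^2)\Big)da .
\]
Integrating $e^{-ta^2}$ against it gives \eqref{eq_heat}, since the rest of the positive spectrum contributes an exponentially small term.
\end{proof}

We keep the assumption $\mu=m^2/4$ in the rest of this subsection. Let $l\in L^2_-$ be smooth and satisfy $L_0l=0$ near infinity. By \eqref{eq_interior} and \eqref{eq_lift}, each $|l|_k$ grows at most like $e^{mr}$. By \eqref{eq_osc}, $l-\hat l$ then has bounded derivatives. The components of $l^+$ are combinations of $e^{(m/2\pm\sqrt K)r}$, and only the minus sign is allowed in $L^2_-$. Hence, with all derivatives,
\begin{equation}\label{eq_asym}
l=e^{mr/2}\big(rA(l)+B(l)\big)+O(e^{(m/2-1)r}),\qquad A(l),B(l)\in V .
\end{equation}
For two such tensors, Green's formula gives
\begin{equation}\label{eq_green}
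\int_M\langle L_0l,l'\rangle-\langle l,L_0l'\rangle=\langle B(l),A(l')\rangle-\langle A(l),B(l')\rangle .
\end{equation}
If $L_0l=0$ on all of $M$, then $l^0=e^{mr/2}(rA(l)+B(l))$ on all of $\cC$. In particular, $l\in L^2$ exactly when $l^0=0$, and $l$ is a resonance exactly when $A(l)=0\neq B(l)$. Define
\[
\cR=\{B(l):l\in L^2_-,\ L_0l=0,\ A(l)=0\}\subset V .
\]

\begin{Lemma}\label{lem_threshold}
\begin{enumerate}
\item Every $l$ in the range of $\Pi_1$ satisfies $L_0l=0$ and $A(l)=0$. In type III, $\Pi_0=\Pi_1=0$.
\item If $f\in C_c^\infty$ and $\Pi_0f=0$, then $L_0R_0f=f$ and $A(R_0f)=-B(\Pi_1f)$.
\item For $A\in V$ let $f_A=L_0(\chi re^{mr/2}A)\in C_c^\infty$. Then $\Pi_0f_A=0$, and $-B(\Pi_1f_A)$ is the orthogonal projection of $A$ to $\cR$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $f\in C_c^\infty$. Expanding $(L_0+z^2)R(z)f=f$ gives $L_0\Pi_1f=0$ and $L_0R_0f=f-\Pi_0f$. Beyond the support of $f$ we have $(R(z)f)^0=e^{(m/2-z)r}B_z$, with $B_z$ meromorphic. As $(\Pi_0f)^0=0$, the pole of $B_z$ is at most simple. Writing $B_z=z^{-1}B_1+B_2+O(z)$, we obtain $(\Pi_1f)^0=e^{mr/2}B_1$ and $(R_0f)^0=e^{mr/2}(B_2-rB_1)$ there. This proves (2) and, by density, the first claim of (1). In type III the only solution of $L_0l=0$ with $A(l)=0$ is zero, which gives the second claim.

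For (3), $f_A=f_A^0$ is orthogonal to $\ker L_0$. The tensor $l=\chi re^{mr/2}A-R_0f_A$ solves $L_0l=0$ and has $A(l)=A+B(\Pi_1f_A)$. By \eqref{eq_green}, $A(l)\perp\cR$, while $B(\Pi_1f_A)\in\cR$.
\end{proof}

\subsection{Dimension three}
Here $\mu=1=m^2/4$. The dimension count below is an analytic version of the familiar ``half lives, half dies'' count for $H^1(M;\mathbb R^{3,1})$; compare \cite{Scannell}.

\begin{Prop}\label{prop_3d}
Let $n=3$.
\begin{enumerate}
\item The solutions of $L_0l=0$ with $A(l)=0$ are the trace-free Codazzi tensors that are $O(e^r)$. A trace-free Codazzi tensor $l\in L^2$ satisfies $l^0=0$ and $|l|_k\leq C_k\|l\|_{L^2}$.
\item If $M$ is orientable, then $\dim\cR$ is the number of cusps.
\end{enumerate}
\end{Prop}

\begin{proof}
A trace-free Codazzi tensor is divergence-free, so it solves $L_0l=0$ by \eqref{eq_weitz}. The derivation of \eqref{eq_asym} then gives the claims about $l\in L^2$. A $V$-valued function $l(r)$ is divergence-free, and the nonzero components of $dl$ are those of $\pm(\partial_rl-l)$. So if $L_0l=0$ and $A(l)=0$, then $l=O(e^r)$ while $dl$ and $\dv l$ are bounded. Integrate \eqref{eq_weitz} against $l$ over $\{r\leq r_1\}$. The boundary term is $O(e^{-r_1})$, so $dl=0$ and $\tr l=0$. This proves (1).

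For (2), let $(\curl l)_{ij}$ be the symmetrization of $\varepsilon_{iab}\nabla_al_{bj}$, where $\varepsilon$ is the volume form. This operator commutes with $L$. Indeed, up to a constant $L$ is the Lichnerowicz Laplacian, which on $\mathbb H^3$ is the Casimir operator of the isometry group. All cusps are tori, and on $V$-valued functions $\curl l=J(\partial_rl-l)$, where $J$ is the orthogonal complex structure on $V$ given by multiplication with the rotation by $\pi/2$.

Let $l,l'$ be solutions with $A(l)=A(l')=0$. By (1) they are curl-free, and Stokes' theorem gives $\langle JB(l),B(l')\rangle=0$. Thus $J\cR\subset\cR^\perp$. Conversely, let $A\in\cR^\perp$. By Lemma~\ref{lem_threshold}, $l=\chi re^rA-R_0f_A$ solves $L_0l=0$ with $A(l)=A$. Then $\curl l=e^rJA+O(1)$ is also a solution, so $JA\in\cR$. Hence $\dim\cR=\frac12\dim V$, which is the number of cusps.
\end{proof}

\subsection{Pointwise upper bounds}\label{subsec_upper}
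From now on, $(\Psi,\Pi)$ denotes either of the following pairs:
\begin{enumerate}
\item[(a)] $\Psi$ is the profile of $M$, and $\Pi=0$;
\item[(b)] $n=3$, $\Psi=\Gamma$, and $\Pi=\Pi_0$.
\end{enumerate}
Lemma~\ref{lem_profile} applies to both. In both cases $\Pi$ maps $L^2$ continuously to $C_b^\infty$, and $(\Pi l)^0=0$. Moreover,
\begin{equation}\label{eq_local}
\|e^{-tL}-e^{-\mu t}\Pi\|_{L^2_+\to L^2_-}\leq C\Psi(0,t),\qquad t>0 .
\end{equation}
For (a) in type I this is the spectral theorem. Otherwise it follows from \eqref{eq_heat} and Lemma~\ref{lem_threshold}(1).

\begin{Lemma}\label{lem_transfer}
Let $w$ be a smooth solution of $(\partial_t+L)w=F$ on $M\times[0,\infty)$, bounded on finite time intervals. Suppose that for all $k$
\[
|w|_k\leq C_k\ \text{ for }t\leq1,\qquad|F|_k\leq C_k\Psi,\qquad\|w(t)\|_{L^2_-}\leq C\Psi(0,t).
\]
Then $|w|\leq C\Psi$ on $\{r\leq1\}$, and $|w-w^0|\leq C\Psi$ on $\cC$. If in addition $|w^0|\leq C\Psi$, then $|w|_k\leq C_k\Psi$ for all $k$.
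\end{Lemma}

\begin{proof}
By \eqref{eq_interior}, \eqref{eq_lift} and Lemma~\ref{lem_profile}(1), $|w|_k\leq C_ke^{mr}\Psi$. This gives the first claim, and with \eqref{eq_osc} it gives $|w-\hat w|\leq C\Psi$. The components of $w^+$ satisfy $(\cD+K)w^+=O(\Psi)$, while $(\cD+K)\Psi=K\Psi$. The maximum principle on $r\geq0$, $t\geq1$ gives $|w^+|\leq C\Psi$. The last claim follows from \eqref{eq_interior}.
\end{proof}

For $f\in C_b^\infty$, the lemma applies to $v=(e^{-tL}-e^{-\mu t}\Pi)f$ with $F=0$. Since $\cD v^0=0$, the maximum principle gives $|v^0|\leq C\Psi$. Therefore
\begin{equation}\label{eq_linear}
|(e^{-tL}-e^{-\mu t}\Pi)f|_k\leq C_k\Psi,
\end{equation}
with constants depending on bounds for the derivatives of $f$.

\subsection{Lower bounds}

\begin{Prop}\label{prop_lower}
In each case below there is $f\in C_b^\infty$ such that $v=e^{-tL}f$ satisfies the stated inequality for all large $t$, with some $c>0$.
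\begin{enumerate}
\item For any given $\theta\in(m-2\sigma,m)$: $|v^0|\geq c\Gamma$ on $r\geq\theta t$.
\item In type I: $\sup|v|\geq ce^{-\mu t}$ on some fixed compact set.
\item If $\mu=m^2/4$ and $\cR\neq0$: $|v^0|\geq c\Gamma$ on $0\leq r\leq\theta t$, for some $\theta>0$.
\item In type III: $|v^0|\geq c\Psi$ on $r_0\leq r\leq\theta t$, for some $r_0,\theta>0$.
\end{enumerate}
\end{Prop}

\begin{proof}
(1) We use the pair (a), with $\delta<\theta/2$. Let $f=\chi(r+2-d)B$, where $|B|=1$ and $d$ is large, and put $\psi=\langle v^0,B\rangle$. Then $\cD\psi=0$, and $\psi(r,0)$ dominates the indicator function of $\{r\geq d\}$. By \eqref{eq_local} and interior estimates, which hold up to $t=0$ because $f$ vanishes near $r=0$,
\[
|\psi(0,t)|\leq C\|f\|_{L^2_+}\Psi(0,t)\leq Ce^{-(m/2-\delta)d}\Psi(0,t).
\]
Also $\Gamma(-d,t)\leq e^{-md/2}\Gamma(0,t)$. The maximum principle gives
\[
\psi(r,t)\geq\Gamma(r-d,t)-Ce^{-(m/2-\delta)d}(\Psi+\Gamma)(r,t).
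\]
On $r\geq\theta t$ we have $\Psi\leq C\Gamma$. If also $t\geq d^2$, the inequality $(\log\Phi)'(a)\leq1+\max\{-a,0\}$ gives $\Gamma(r-d,t)\geq ce^{-(m-\theta)d/2}\Gamma(r,t)$. The constants do not depend on $d$, and $\delta<\theta/2$, so the first term dominates once $d$ is large.

(2) Take $f\in C_c^\infty$ not orthogonal to $\ker(L-\mu)$. Then $e^{\mu t}v$ has a nonzero limit in $L^2$.

(3) Take $0\neq B\in\cR$ and $f=-f_B$, and put $\psi=\langle v^0,B\rangle$. By Lemma~\ref{lem_threshold}(3), \eqref{eq_heat} and interior estimates, $\psi(0,t)\sim|B|^2(\pi t)^{-1/2}e^{-\mu t}$. So $\psi(0,t)\geq c\Gamma(0,t)$ for $t\geq t_1$, say. Since $\psi(\cdot,t_1)$ is bounded, the maximum principle and Lemma~\ref{lem_profile} give, for large $t$,
\[
\psi(r,t)\geq c\Gamma(r,t)-CD(r,t-t_1)\geq(c-Cr/t)\Gamma(r,t).
\]

(4) Take $|B|=1$ and $f=L_0(\chi e^{mr/2}B)$. By Lemma~\ref{lem_threshold}, $l=R_0f-\chi e^{mr/2}B$ solves $L_0l=0$ with $A(l)=0$, so $l=0$. The function $\psi=e^{\mu t-mr/2}\langle v^0,B\rangle$ solves $\partial_t\psi=\partial_r^2\psi$ with initial value $-\chi''$. Its boundary value $b(t)$ is $O((1+t)^{-3/2})$, and
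\[
\int_0^\infty b\,dt=\lim_{z\downarrow0}\langle(R(z)f)^0(0),B\rangle=\chi(0)=0 .
\]
With $H_t(r)=(4\pi t)^{-1/2}e^{-r^2/4t}$, we have
\[
\psi=-\int_0^\infty\big(H_t(r-r')-H_t(r+r')\big)\chi''(r')\,dr'+\int_0^t\frac r{t-\tau}H_{t-\tau}(r)\,b(\tau)\,d\tau .
\]
Divide by $\frac rtH_t(r)$, and let $r\to\infty$ and $r/t\to0$. The first term tends to $-\int r'\chi''dr'=1$. In the second term, the part $\tau\leq t/2$ becomes
\[
\int_0^{t/2}(1-\tau/t)^{-3/2}e^{-r^2\tau/(4t(t-\tau))}\,b(\tau)\,d\tau\longrightarrow\int_0^\infty b\,d\tau=0 .
\]
The part $\tau\geq t/2$ is at most $Ct^{-3/2}\Phi(-r/\sqrt t)$ before division, and so at most $C/r$ afterwards. Hence $\psi\geq\frac r{2t}H_t(r)$ on a region $r_0\leq r\leq\theta t$, with $\theta\leq m/2$. There $e^{mr/2-\mu t}H_t(r)=H_t(r-mt)\asymp\Gamma$, and Lemma~\ref{lem_profile}(2) completes the proof.
\end{proof}

\section{The flow in the cusps}\label{sec_cusp}

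\subsection{Evolution of the averaged metric}
Let $u$ be small, with bounded derivatives. On $\cC$, the metric $\hat g=h_0+\hat u$ solves \eqref{DRF} with the additional term
\[
E=\widehat{Q(u)}-Q(\hat u)
\]
on the right-hand side. Put $\Box=\partial_t-\hat g^{ab}\nabla_a\nabla_b=\partial_t-W-\Delta_{\hat g}$, where $W$ is now the DeTurck field of $\hat g$. On functions of $(r,t)$, this is an operator of the kind considered in Lemma~\ref{lem_comp}. A subscript $s$ denotes the derivative of such a function along the $\hat g$-unit normal $\nu$ of the cross-sections that points into the cusp.

Let $G_{ij}=\hat g(\partial/\partial x^i,\partial/\partial x^j)$, and define
\[
\rho=-\tfrac1{2m}\log\det G,\qquad\bar G=e^{2\rho}G,\qquad y=\rho_s,\qquad Z=\bar G^{-1}\bar G_s .
\]
For a unit vector $\zeta\in\mathbb R^m$ put $\phi_\zeta=\log\bar G(\zeta,\zeta)$. Then $\det\bar G=1$ and $\tr Z=0$. Also
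\begin{equation}\label{eq_taylor}
\begin{gathered}
\rho=r+O(|\hat u|),\qquad|y-1|+|Z|\leq C|\hat u|_1,\\
\bar G=I+u^0+O(|\hat u|^2),\qquad\phi_\zeta=u^0(\zeta,\zeta)+O(|\hat u|^2).
\end{gathered}
\end{equation}

\begin{Lemma}\label{lem_evol}
Let $\Lambda=m-my^2-\frac14\tr Z^2$. Up to errors $O(|E|_1)$,
\[
\Box\rho=m,\quad\Box\bar G=-\bar GZ^2,\quad\Box\phi_\zeta\leq0,\quad\Box y=\Lambda y,\quad\Box Z=\Lambda Z+[Z,Z_s].
\]
If $\cD\psi=0$, then
\begin{equation}\label{eq_barrier}
\Box\big(\psi(\rho,t)\big)=(1-y^2)\,\partial_r^2\psi+O(|E|)\,\partial_r\psi .
\end{equation}
\end{Lemma}

\begin{proof}
We omit the error terms. In Fermi coordinates $\hat g=ds^2+G$. The shape operator is $S=-\frac12G^{-1}G_s=yI-\frac12Z$, and the standard formulas for such a metric are
\begin{gather*}
\Delta_{\hat g}\psi=\psi_{ss}-my\psi_s,\qquad Ric(\nu,\nu)=my_s-\tr S^2,\\
-2Ric_{ij}=(\Delta_{\hat g}G-G_sG^{-1}G_s)_{ij}.
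\end{gather*}
Since $W$ commutes with $\partial/\partial x^i$, we have $(\mathcal L_W\hat g)_{ij}=W(G_{ij})$. Hence
\[
\Box G=-G_sG^{-1}G_s-2mG .
\]
The equations for $\rho$ and $\bar G$ follow, and the former gives \eqref{eq_barrier}. By the Cauchy-Schwarz inequality,
\[
\Box\phi_\zeta=-\frac{\bar G(Z\zeta,Z\zeta)}{\bar G(\zeta,\zeta)}+\frac{\bar G(Z\zeta,\zeta)^2}{\bar G(\zeta,\zeta)^2}\leq0 .
\]
Next, $[\partial_t-W,\partial_s]=(Ric(\nu,\nu)+m)\partial_s$ and $[\Delta_{\hat g},\partial_s]=my_s\partial_s$. So $[\Box,\partial_s]=(m-\tr S^2)\partial_s=\Lambda\partial_s$. Applying this to $\rho$ gives the equation for $y$. Applying it to $\bar G$ gives $\Box(\bar GZ)=\Lambda\bar GZ-(\bar GZ^2)_s$, which expands to the equation for $Z$.
\end{proof}

\subsection{Long-time existence and a first decay estimate}

\begin{Prop}\label{prop_rough}
For small $\eps$, a regular solution of size $\eps$ exists for all time. For all $k$, uniformly in $\lambda\in[0,\sigma/2]$,
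\begin{equation}\label{eq_rough}
|u|_k\leq C_k\,\eps\,e_\lambda,\qquad|E|_k\leq C_k\,\eps^2e^{-3\mu t/2}.
\end{equation}
Moreover, $|u|_k\leq C_k\eps e^{-3\mu t/4}$ on $\{r=0\}$.
\end{Prop}

\begin{proof}
Let $\eta\leq\eta_1$ be a small constant and $\eps\leq\eta$. Suppose that the solution exists on $[0,T]$, $T\geq1$, with $\|u\|_{C^0}\leq\eta$. Then $\|u\|_{C^k}\leq C_k\eta$ by \eqref{eq_interior}. We prove the estimates on $[0,T]$ with constants independent of $T$. Put $\omega=3\mu/4$. Since $\mu\geq\sigma^2$, we have $\lambda(m-\lambda)\leq\mu/2+\sigma^2/4\leq\omega$, and so $e_\lambda\geq e^{-\omega t}$.

\emph{Step 1: the $L^2$ norm.} By \eqref{eq_Q},
\[
|\langle Q(u),u\rangle_{L^2}|\leq C\eta\big(\|u\|_{L^2}^2+\|\nabla u\|_{L^2}^2\big)\leq C\eta\langle Lu,u\rangle_{L^2}.
\]
Thus $\frac d{dt}\|u\|_{L^2}^2\leq-2(1-C\eta)\mu\|u\|_{L^2}^2$, and $\|u(t)\|_{L^2}\leq C\eps e^{-\omega t}$ if $\eta$ is small. Now \eqref{eq_interior}, \eqref{eq_lift} and \eqref{eq_osc} give
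\begin{equation}\label{eq_step1}
|u|_k\leq C_k\eps e^{mr/2-\omega t},\qquad|u-\hat u|_k\leq C_k\eps e^{-mr/2-\omega t}.
\end{equation}
Since $E$ is the average of $Q(u)-Q(\hat u)$, its bound follows from \eqref{eq_Q}.

\emph{Step 2: the component $u^0$.} The equation for $y$ can be written as
\begin{equation}\label{eq_y}
\big(\Box+my(1+y)\big)(y-1)=-\tfrac14y\tr Z^2+O(|E|_1).
\end{equation}
Here $my(1+y)\geq2$, and $\tr Z^2\geq0$ because $Z$ is $\bar G$-self-adjoint. Using \eqref{eq_step1} on $r=0$, the maximum principle gives $y\leq1+C\eps e^{-t/2}$. By \eqref{eq_barrier}, $\psi=e_\lambda(\rho,t)$ therefore satisfies $\Box\psi\geq-Ce^{-t/2}\psi$. We also have $\Box\phi_\zeta\leq C\eps e^{-t/2}\psi$, and $\phi_\zeta\leq C\eps\psi$ where $r=0$ or $t=0$. Lemma~\ref{lem_comp} yields $\phi_\zeta\leq C\eps e_\lambda$.

Let $X=\sup_{M\times[0,T]}|u|/e_\lambda$, which is finite. By \eqref{eq_taylor}, $u^0(\zeta,\zeta)\leq C(\eps+\eta X)e_\lambda$ for every unit $\zeta$. Since $u^0$ is trace-free, the same bound holds for $|u^0|$.

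\emph{Step 3: the other components.} By \eqref{eq_interior}, $|u|_k\leq C_k(\eps+X)e_\lambda$. Hence $|Q(u)|\leq C\eta(\eps+X)e_\lambda$. Since $(\cD+K)e_\lambda=Ke_\lambda$, the maximum principle gives $|u^+|\leq C(\eps+\eta X)e_\lambda$. The tensor $u-\hat u$, and $u$ itself on $\{r=0\}$, are controlled by \eqref{eq_step1}. Altogether $X\leq C\eps+C\eta X$. We fix $\eta$ so that $C\eta\leq\frac12$, and obtain \eqref{eq_rough} on $[0,T]$.

Taking $\lambda=0$ gives $\|u\|_{C^0}\leq C\eps$ on $[0,T]$. If $\eps$ is small enough, Theorem~\ref{thm_short} extends the solution to $[0,T+2]$ with $\|u\|_{C^0}\leq C_0C\eps\leq\eta$. The proposition follows by induction.
\end{proof}

\subsection{The diffusion coefficient}
Step 2 used only an upper bound for $y$. To compare with general solutions of $\cD\psi=0$ we need a two-sided bound, which comes from a Bernstein estimate.

\begin{Lemma}\label{lem_y}
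For small $\eps$, a regular solution of size $\eps$ satisfies $|y-1|\leq C\eps/(1+t)$ on $\cC$.
\end{Lemma}

\begin{proof}
Let $\tilde\Box=\Box-2y^{-1}y_s\partial_s$, $Y=Z/y$ and $p=\tr Y^2$. By Lemma~\ref{lem_evol}, $\tilde\Box Y=[Y,Z_s]+O(|E|_1)$. The matrices $\bar GZ=\bar G_s$ and $\bar GZ_s=\bar G_{ss}-\bar G_s\bar G^{-1}\bar G_s$ are symmetric, so $Y_s$ is $\bar G$-self-adjoint. Therefore
\[
\tilde\Box p=-2\tr Y_s^2+O(|E|_1)\leq C|E|_1 .
\]
Let $b=\tr\bar G-m$. Then $0\leq b\leq C|\hat u|^2$. As $\tr Z=0$, we have $b_s=\tr((\bar G-I)Z)=O(\eps\sqrt p)$. Lemma~\ref{lem_evol} and \eqref{eq_y} give
\begin{align*}
\tilde\Box b&\leq-(1-C\eps)p+C\eps|y_s|\sqrt p+C|E|_1,\\
\tilde\Box(y-1)^2&\leq-(2-C\eps)y_s^2+C\eps p+C|E|_1 .
\end{align*}
Consequently $F=tp+2b+2(y-1)^2$ satisfies
\[
\tilde\Box F\leq C(1+t)|E|_1\leq C\eps^2(1+t)e^{-3t/2}.
\]
By Proposition~\ref{prop_rough}, $F\leq C\eps^2$ where $t=0$ or $r=0$. The maximum principle gives $F\leq C\eps^2$ everywhere, so $p\leq C\eps^2/(1+t)$. The right-hand side of \eqref{eq_y} is now $O(\eps^2/(1+t))$, and we compare $y-1$ with $\pm C\eps/(1+t)$.
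\end{proof}

\section{Proofs of the main theorems}\label{sec_proof}

\subsection{Comparison with the linearized flow}
Let $(\Psi,\Pi)$ be as in Section~\ref{subsec_upper}, and let $u$ be regular of small size $\eps$. By \eqref{eq_rough} and Lemma~\ref{lem_profile}(3),
\begin{equation}\label{eq_square}
|u|_k^2\leq C_k\eps^2e^{-c\xi^2}\Psi,\qquad\text{and so}\qquad|Q(u)|_k\leq C_k\eps^2\Psi .
\end{equation}
Now use \eqref{eq_rough} with $\lambda=\sigma/2-\delta$. Then $2\lambda+\delta<m/2$ and $2\lambda(m-\lambda)\geq\mu+\sigma^2/2-2m\delta\geq\mu+\frac14$. Hence
\begin{equation}\label{eq_source}
\|Q(u(t))\|_{L^2_+}\leq C\eps^2e^{-(\mu+1/4)t}.
\end{equation}
We may therefore define
\[
u_*=u(0)+\int_0^\infty e^{\mu\tau}Q(u(\tau))\,d\tau\in L^2_+,\qquad\kappa=\Pi u_*,\qquad v=(e^{-tL}-e^{-\mu t}\Pi)u(0).
\]
By \eqref{eq_linear}, $|v|_k\leq C_k\eps\Psi$. Also $|\kappa|_k\leq C_k\eps$ and $\kappa^0=0$.

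\begin{Prop}\label{prop_linearization}
The tensor $w=u-e^{-\mu t}\kappa-v$ satisfies $|w|_k\leq C_k\eps^2\Psi$ for all $k$ and all $t>0$.
\end{Prop}

\begin{proof}
We have $(\partial_t+L)w=Q(u)$, and by Duhamel's formula
\[
w(t)=\int_0^t\big(e^{-(t-\tau)L}-e^{-\mu(t-\tau)}\Pi\big)Q(u(\tau))\,d\tau-\int_t^\infty e^{-\mu(t-\tau)}\Pi Q(u(\tau))\,d\tau .
\]
So $|w|_k\leq C_k\eps^2$ for $t\leq1$. By \eqref{eq_local}, \eqref{eq_source} and Lemma~\ref{lem_profile}(1), $\|w(t)\|_{L^2_-}\leq C\eps^2\Psi(0,t)$. In view of \eqref{eq_square}, Lemma~\ref{lem_transfer} applies to $w/\eps^2$. It gives $|w|\leq C\eps^2\Psi$ on $\{r\leq1\}$, and it reduces the proposition to the bound $|w^0|\leq C\eps^2\Psi$ on the region $r,t\geq1$. We work in this region, where $\rho\geq\frac12$ and $\Psi(\rho,t)\asymp\Psi(r,t)$.

By \eqref{eq_taylor} and \eqref{eq_square}, $|y-1|\leq C\eps e^{-c\xi^2}$. Taking the geometric mean with Lemma~\ref{lem_y}, and decreasing $c$,
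\[
|1-y^2|\leq C\eps\,t^{-1/2}e^{-c\xi^2}.
\]
By \eqref{eq_rough} and Lemma~\ref{lem_profile}(1), $|E|_1\leq C\eps^2t^{-3/2}\Psi$. Fix a cusp and a unit vector $\zeta$, and let $\psi=v^0(\zeta,\zeta)$. Both $\Psi$ and $\psi$ are annihilated by $\cD$, and $|\psi|\leq C\eps\Psi$. So \eqref{eq_barrier} and Lemma~\ref{lem_profile}(5) give
\[
|\Box(\Psi(\rho,t))|\leq Ct^{-3/2}\Psi,\qquad|\Box(\psi(\rho,t))|\leq C\eps^2t^{-3/2}\Psi .
\]
By Lemma~\ref{lem_evol}, the bounded function $\phi=\phi_\zeta-\psi(\rho,t)$ thus satisfies $\Box\phi\leq C\eps^2t^{-3/2}\Psi$. Since $u^0=v^0+w^0$, we get from \eqref{eq_taylor}, \eqref{eq_square} and Lemma~\ref{lem_profile}(5) that
\begin{equation}\label{eq_phi}
|\phi-w^0(\zeta,\zeta)|\leq C|\hat u|^2+C\eps|\rho-r|\Psi\leq C\eps^2\Psi .
\end{equation}
In particular, $\phi\leq C\eps^2\Psi$ where $r=1$ or $t=1$. The function $t^{-3/2}$ is integrable, so Lemma~\ref{lem_comp}, with the barrier $\Psi(\rho,t)$, gives $\phi\leq C\eps^2\Psi$ throughout the region. By \eqref{eq_phi}, $w^0(\zeta,\zeta)\leq C\eps^2\Psi$ for every unit $\zeta$. As $w^0$ is trace-free, $|w^0|\leq C\eps^2\Psi$.
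\end{proof}

\subsection{Proof of Theorem~\ref{thm_general}}
Use the pair (a). The solution $g(t+1)$ is regular of size $\eps$, so it exists for all time by Proposition~\ref{prop_rough}. Proposition~\ref{prop_linearization} and \eqref{eq_linear} bound its difference from $h_0$ by $C_k\eps\Psi$. By Lemma~\ref{lem_profile}(1), the shift in time changes only the constants. The weighted bounds follow from Lemma~\ref{lem_profile}(4).

For the converse, let $f$ be given by Proposition~\ref{prop_lower}. The flow starting at $h_0+\eps f$ is regular, so
\[
|g(t)-h_0-\eps e^{-tL}f|\leq C\eps^2\Psi .
\]
For small $\eps$, it therefore suffices to show that $\sup e^{-\lambda r}|e^{-tL}f|\geq c\Theta_\lambda(t)$ for large $t$. This follows from the appropriate part of Proposition~\ref{prop_lower}:
\begin{itemize}
\item for $0\leq\lambda<\sigma$, part (1) at $r=(m-2\lambda)t$;
\item for $\lambda\geq\sigma$ in type I, part (2);
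\item for $\lambda\geq\sigma$ in type II, part (3) at $r=0$;
\item in type III, part (4), at $r=\sqrt t$ if $\lambda=\sigma$ and at $r=r_0$ if $\lambda>\sigma$.\qed
\end{itemize}

\subsection{Proof of Theorem~\ref{thm_main}}
Use the pair (b). As above, we may replace $g(t)$ by the regular solution $g(t+1)$. By Proposition~\ref{prop_3d}, $\kappa=\Pi_0u_*$ is trace-free and Codazzi. Proposition~\ref{prop_linearization} and \eqref{eq_linear} give \eqref{eq_main}, and Lemma~\ref{lem_profile}(4) then gives \eqref{eq_X1}.

Let $\kappa_1=\pi^{-1/2}\Pi_1u_*$. It is a trace-free Codazzi tensor that is $O(e^r)$, by Lemma~\ref{lem_threshold}(1) and Proposition~\ref{prop_3d}. We have
\[
e^tu(t)=e^{-tL_0}u(0)+\int_0^te^{-(t-\tau)L_0}e^\tau Q(u(\tau))\,d\tau .
\]
For $t\geq2$ and $\tau\leq t/2$, \eqref{eq_heat} gives $e^{-(t-\tau)L_0}=\Pi_0+(\pi t)^{-1/2}\Pi_1+O((1+\tau)t^{-3/2})$. The range $\tau\geq t/2$ is exponentially small by \eqref{eq_source}. This proves \eqref{eq_expansion} in $L^2_-$. Applying $\partial_t+L$ to the remainder gives $Q(u)+\frac12t^{-3/2}e^{-t}\kappa_1$, so \eqref{eq_interior} yields the smooth estimate on compact sets.\qed

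\subsection{Proof of Theorem~\ref{thm_sharp}}
By Proposition~\ref{prop_3d}, $\cR\neq0$. Take $f_1$ and $\theta\in(0,2)$ from Proposition~\ref{prop_lower}(3), and take $f_2$ from Proposition~\ref{prop_lower}(1) with the same $\theta$. Every trace-free Codazzi tensor $\kappa\in L^2$ has $\kappa^0=0$. So Proposition~\ref{prop_linearization}, for the pair (b), gives
\[
\big|(g_i(t)-h_0-e^{-t}\kappa)^0-\eps(e^{-tL}f_i)^0\big|\leq C\eps^2\Gamma .
\]
The regions $r\leq\theta t$ and $r\geq\theta t$ cover all $r\geq0$, and $|l^0(r)|\leq C\max_{r(x)=r}|l|$. This proves (1). For $\lambda<1$, statement (2) is contained in Theorem~\ref{thm_general}. For $\lambda=1$, take $f=f_1$ and $r=\sqrt t$, where $\ww_1\Gamma\asymp e^{-t}$.\qed

\appendix
\section{Proof of Lemma~\ref{lem_profile}}\label{appendix}

Put $q=r-mt$ and $H_t(q)=(4\pi t)^{-1/2}e^{-q^2/4t}$. In the variables $(q,t)$, $\cD$ is the heat operator. The functions $\Gamma$ and $\Gamma+\Gamma_\sigma$ have the form $\int_{\mathbb R}H_t(q-r')\psi_0(r')\,dr'$, where $\psi_0$ is the indicator function of $r'>0$ and $\min\{1,e^{\sigma r'}\}$, respectively. So they increase in $r$ and lie in $(0,1]$. Also
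\begin{equation}\label{eq_D}
D=\int_0^\infty H_t(q-r')\big(1-e^{-rr'/t}\big)\,dr' .
\end{equation}
These formulas give the first assertions. We use the standard bounds $\Phi(-a)\asymp e^{-a^2/2}/(1+a)$ for $a\geq0$ and $0<(\log\Phi)'(a)\leq1+\max\{-a,0\}$. They show that
\begin{equation}\label{eq_Gamma}
\Gamma\asymp\frac{e^{-\xi^2/4}}{1+\xi},
\end{equation}
and that $\log\Gamma$ and $\log\Gamma_\sigma$ have bounded first derivatives on $-1\leq r\leq mt$, $t\geq1$. On $r\geq mt$ we have $\Gamma\geq\frac12$.

\emph{(1) and (2).} Restricting \eqref{eq_D} to $r'\geq1$ gives $D\geq(1-e^{-r/t})\Gamma(r-1,t)\geq c\min\{1,r/t\}\Gamma$. Clearly $D\leq\Gamma$. If $r\leq mt/2$, then $\partial_{r'}\log H_t(q-r')\leq-m/4$ for $r'>0$, so
\[
D\leq\frac rt\int_0^\infty r'H_t(q-r')\,dr'\leq C\frac rt\,\Gamma .
\]
This proves the estimate for $D$, and (1) follows. If $r\geq\theta t$ with $\theta>m-2\sigma$, the bound for $\Phi(-a)$ gives $\Gamma_\sigma\leq Ct^{-1/2}e^{-q^2/4t}$. This is at most $C\Gamma$ by \eqref{eq_Gamma}, because $\xi\leq m\sqrt t$. The rest of (2) follows.

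\emph{(3).} Let $a=\min\{\sigma,\xi/(2\sqrt t)\}$. Since $\xi\leq m\sqrt t$, we have $a\sqrt t\geq\sigma\xi/m$. Hence $e_{a/2}^2=e_ae^{-a^2t/2}\leq e_ae^{-c\xi^2}$, and it suffices to show that $e_a\leq C(1+\xi)^3\Psi$. If $a=\xi/(2\sqrt t)$, then $e_a=e^{-\xi^2/4}\leq C(1+\xi)\Gamma$, and $\Gamma\leq C(1+\xi)^2\Psi$ by (2). Otherwise $a=\sigma$ and $r<(m-2\sigma)t$. Then $\sigma<m/2$, so $\Psi\geq\Gamma_\sigma\geq e_\sigma/2$.

\emph{(4).} The case $\lambda=0$ is clear. For $0<\lambda<\sigma$, the upper bound follows from the identity
\[
e^{-\lambda r}H_t(q-r')=e^{-\lambda(m-\lambda)t}e^{-\lambda r'}H_t(q+2\lambda t-r'),
\]
because $e^{-\lambda r'}\psi_0$ is integrable and the third profile is at most $C\Gamma$. By (2) and \eqref{eq_Gamma}, the bound is attained up to a constant at $r=(m-2\lambda)t$. For $\lambda\geq\sigma$ and the first profile, use (1) and $\Gamma+\Gamma_\sigma\leq e_\sigma$. In the remaining cases $\mu=m^2/4$, and
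\begin{align*}
e^{-mr/2}\Gamma&\asymp t^{-1/2}e^{-\mu t}e^{-r^2/4t}&&\text{for }r\leq mt/2,\\
e^{-mr/2}\Gamma&\leq e^{-mr/2}e_{m/4}=e^{-mr/4-3m^2t/16}&&\text{for }r\geq mt/2 .
\end{align*}
The second range contributes $O(te^{-5\mu t/4})$, even after multiplication by $1+r$. The claims follow by maximizing over the first range, using (2) for the third profile.

\emph{(5).} Interior estimates and (1) give $|\partial_r\psi|+|\partial_r^2\psi|\leq C\Psi$. This suffices if $q\leq-t/2$, since then $\xi^2\geq t/4$. Otherwise let $\ell=\sqrt t/(4+4\xi)$, and consider the cylinder $|q'-q|\leq\ell$, $t-\ell^2\leq t'\leq t$. It lies in the region $r'\geq(m-1)t'$, where $\Psi\asymp\Gamma$ by (2). If $q\leq0$, the quantity $q'/\sqrt{t'}$ varies on the cylinder by at most $C/(1+\xi)$, so $\Gamma$ varies by a bounded factor. If $q\geq0$, then $\Gamma\asymp1$ there. The interior estimate for the heat equation on the cylinder gives $|\partial_r^2\psi|\leq C\ell^{-2}\Psi$.\qed

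\begin{thebibliography}{99}
\bibitem{Bamler} R.~H. Bamler, \emph{Stability of hyperbolic manifolds with cusps under Ricci flow}, Adv. Math. 263 (2014), 412--467.
\bibitem{BBM} L. Bessi\`eres, G. Besson, and S. Maillot, \emph{Long time behaviour of Ricci flow on open 3-manifolds}, Comment. Math. Helv. 90 (2015), 377--405.
\bibitem{DL} H. Donnelly and P. Li, \emph{Pure point spectrum and negative curvature for noncompact manifolds}, Duke Math. J. 46 (1979), 497--503.
\bibitem{GIK} C. Guenther, J. Isenberg, and D. Knopf, \emph{Stability of the Ricci flow at Ricci-flat metrics}, Comm. Anal. Geom. 10 (2002), 741--777.
\bibitem{HJ} U. Hamenst\"adt and F. J\"ackel, \emph{Stability of Einstein metrics and effective hyperbolization in large Hempel distance}, arXiv:2206.10438.
\bibitem{Hamilton} R.~S. Hamilton, \emph{Three-manifolds with positive Ricci curvature}, J. Differential Geom. 17 (1982), 255--306.
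\bibitem{HS} G. Hiss and A. Szczepa\'nski, \emph{On torsion free crystallographic groups}, J. Pure Appl. Algebra 74 (1991), 39--56.
\bibitem{JK} A. Jensen and T. Kato, \emph{Spectral properties of Schr\"odinger operators and time-decay of the wave functions}, Duke Math. J. 46 (1979), 583--611.
\bibitem{JMS} L. Ji, R. Mazzeo, and N. \v{S}e\v{s}um, \emph{Ricci flow on surfaces with cusps}, Math. Ann. 345 (2009), 819--834.
\bibitem{JV} R. Jiang and F. Vargas Pallete, \emph{On the stability of Ricci flow on hyperbolic 3-manifolds of finite volume}, arXiv:2509.00188.
\bibitem{JV2} R. Jiang and F. Vargas Pallete, \emph{Minimal surface entropy and applications of Ricci flow on finite-volume hyperbolic 3-manifolds}, arXiv:2509.00197.
\bibitem{KY} D. Knopf and A. Young, \emph{Asymptotic stability of the cross curvature flow at a hyperbolic metric}, Proc. Amer. Math. Soc. 137 (2009), 699--709.
\bibitem{Koiso} N. Koiso, \emph{Non-deformability of Einstein metrics}, Osaka J. Math. 15 (1978), 419--433.
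\bibitem{Lott} J. Lott, \emph{Dimensional reduction and the long-time behavior of Ricci flow}, Comment. Math. Helv. 85 (2010), 485--534.
\bibitem{LS} J. Lott and N. \v{S}e\v{s}um, \emph{Ricci flow on three-dimensional manifolds with symmetry}, Comment. Math. Helv. 89 (2014), 1--32.
\bibitem{Muller} W. M\"uller, \emph{Manifolds with cusps of rank one}, Lecture Notes in Math. 1244, Springer, 1987.
\bibitem{Scannell} K.~P. Scannell, \emph{Local rigidity of hyperbolic 3-manifolds after Dehn surgery}, Duke Math. J. 114 (2002), 1--14.
\bibitem{SSS} O.~C. Schn\"urer, F. Schulze, and M. Simon, \emph{Stability of hyperbolic space under Ricci flow}, Comm. Anal. Geom. 19 (2011), 1023--1047.
\bibitem{Shi} W.-X. Shi, \emph{Deforming the metric on complete Riemannian manifolds}, J. Differential Geom. 30 (1989), 223--301.
\bibitem{Simon} M. Simon, \emph{Deformation of $C^0$ Riemannian metrics in the direction of their Ricci curvature}, Comm. Anal. Geom. 10 (2002), 1033--1074.
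\bibitem{Ye} R. Ye, \emph{Ricci flow, Einstein metrics and space forms}, Trans. Amer. Math. Soc. 338 (1993), 871--896.
\end{thebibliography}

\end{document}
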